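\documentclass[runningheads]{svjour3}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\iu{{\rm i}}
\def\calT{{\mathcal T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\trunc}{trunc}
\newcommand\Mat{\mathbf{Mat}}
\newcommand\bfA{{\mathbf A}}\newcommand\bfB{{\mathbf B}}\newcommand\bfC{{\mathbf C}}
\newcommand\bfD{{\mathbf D}}\newcommand\bfE{{\mathbf E}}\newcommand\bfF{{\mathbf F}}
\newcommand\bfG{{\mathbf G}}\newcommand\bfI{{\mathbf I}}\newcommand\bfM{{\mathbf M}}
\newcommand\bfP{{\mathbf P}}\newcommand\bfQ{{\mathbf Q}}\newcommand\bfR{{\mathbf R}}
\newcommand\bfS{{\mathbf S}}\newcommand\bfU{{\mathbf U}}\newcommand\bfV{{\mathbf V}}
\newcommand\bfW{{\mathbf W}}\newcommand\bfX{{\mathbf X}}\newcommand\bfY{{\mathbf Y}}
\newcommand\bfZ{{\mathbf Z}}
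\newcommand\bfPi{{\boldsymbol\Pi}}\newcommand\bfDelta{{\boldsymbol\Delta}}

\title{A rank-adaptive integrator with quasi-optimal ranks
for matrices and tree tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A rank-adaptive integrator with quasi-optimal ranks}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A truncation strategy for the low-rank time integration of matrix and tensor
differential equations is presented that controls both the error and the ranks.
Each step ends with an ordinary truncated singular value decomposition, whose
tolerance is multiplied by the largest power of two dividing the step number.
It is shown that over $N$ steps the error is bounded by a multiple of the smallest
defect attainable at rank $r$, while the computed ranks are $O(r\log^3N)$. No
smallness of the normal component of the vector field is assumed. For solutions that
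are analytic in time, errors and ranks match those of the best low-rank approximations
up to logarithmic factors, where earlier bounds for time-stepping methods contain
negative powers of the stepsize. The results cover nonlinear equations, methods of any
order, and tree tensor networks, for which the rank bound is quadratic in the order of
the tensor. Conversely, it is shown that no rule for filtering singular values attains
such an error bound with ranks independent of $N$: growth like $\log N/\log\log N$ is
unavoidable.
\keywords{dynamical low-rank approximation \and rank adaptivity \and
quasi-optimality \and tree tensor networks}
\subclass{65L05 \and 65L20 \and 65L70 \and 65F55 \and 15A69}
\end{abstract}

\section{Introduction}

In \cite{CKL22}, Ceruti, Kusch \& Lubich made dynamical low-rank approximation
\cite{KL07} rank-adaptive by ending each time step with a truncation to a
tolerance~$\vartheta$. Like the fixed-rank analysis of \cite{KLW16}, their error bound
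assumes that the normal component of the vector field is at most~$\eps$ at the ranks
that the algorithm happens to choose. They point out that a relation between $\eps$ and
$\vartheta$ is missing. Behind this lies the basic question about rank adaptivity: can
a tolerance control the error while the ranks stay close to those that this accuracy
requires? We show that it can, after one change to the truncation. Instead of a
constant tolerance we use
$$
\vartheta,\ 2\vartheta,\ \vartheta,\ 4\vartheta,\ \vartheta,\ 2\vartheta,\
\vartheta,\ 8\vartheta,\ \dots
$$
The larger tolerances remove the spurious singular values that the smaller ones leave
behind, and they occur rarely enough not to spoil the accuracy.

Methods that take a full step before truncating \cite{RDV22,LCK25}, or that enrich the
bases with the vector field \cite{AC25}, avoid the tangent space, but their analysis
does not compare the ranks with optimal ones. Such comparisons are known for a
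space-time method for parabolic problems by Bachmayr \& Faldum \cite{BF24}, and for
iterative soft thresholding of linear Schr\"odinger equations by Bachmayr, Dolbeault \&
Sachsenmaier \cite{BDS25}, whose rank bound contains the factor $h^{-3}$ for
subintervals of length $h$; see \cite{BJSV26} for hierarchical tensors. The closest
work is that of Dolbeault, Sachsenmaier \& Zoccolan \cite{DSZ26}. For matrix equations,
they combine two recompression procedures, with a reset of the rank at integer times,
and obtain best approximation ranks up to a factor $h^{-1}$. They show that this factor
is sharp in their setting. We obtain logarithmic factors, by measuring approximability
through defects or by using smoothness of the solution in time. The dyadic organization
is borrowed from the logarithmic method of Bentley \& Saxe \cite{BS80} for data
structures.

In Section 2 we formulate the matrix integrator and prove the following for $N$ steps
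of size $h$.
\begin{itemize}
\item If some sequence of rank-$r$ matrices has defect $h\eps$ per step, then the error
is $O(\eps+\sqrt r\,(\vartheta/h)\log N)$. When the two terms are balanced, the ranks
are $O(r\log^3N)$.
\item Neither $r$ nor $\eps$ need be known. Every tolerance gives a quasi-optimal pair
of error and rank.
\item If the solution is analytic in time and always within $\delta$ of rank $r$, then
a method of order $p$ attains the error $O(\delta|\log\delta|^3+h^p)$ with ranks
$O(r|\log\delta|\log^3N)$.
\end{itemize}
The constants do not depend on the size of the matrices, on small singular values or on
gaps between them.

In Section 3 we prove lower bounds. A constant tolerance can produce rank $N/3$ for a
solution of rank one. Moreover, every method that filters the singular values after each
step needs ranks of order $\log N/\log\log N$ to keep the error proportional to the
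defect. The exact power of the logarithm is not determined here.

In Section 4 we extend the upper bounds to tree tensor networks, which include Tucker
tensors and tensor trains. The paper is theoretical and reports no computations.

We work over the real numbers. The upper bounds and their proofs hold for complex data
as well. Bold capitals denote matrices, and italic capitals are used for tensors.

\section{A rank-adaptive matrix integrator with dyadic tolerances}

We consider the differential equation
\begin{equation}\label{ode}
\dot\bfA(t)=\bfF(t,\bfA(t)),\qquad \bfA(0)=\bfA_0\in\R^{m_1\times m_2},
\qquad 0\le t\le T,
\end{equation}
on the grid $t_n=nh$ with $h=T/N$. Let $\Phi_n$ be a map that advances from $t_{n-1}$
to $t_n$. It may be the exact flow or a one-step method. The untruncated solution is
$\bfA_n=\Phi_n(\bfA_{n-1})$.

Two rules are in common use for truncating a singular value decomposition
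$\bfX=\sum_j\sigma_ju_jv_j^\top$, with $\sigma_1\ge\sigma_2\ge\dots$, to a matrix
$\trunc_\vartheta(\bfX)$.
\begin{itemize}
\item The {\it threshold rule} keeps the terms with $\sigma_j>\vartheta$.
\item The {\it tail rule}, used in \cite{CKL22}, keeps the first $k$ terms, where $k$
is minimal with $\sum_{j>k}\sigma_j^2\le\vartheta^2$.
\end{itemize}
We treat both at once with the following convention. {\it In this section, $\|\cdot\|$
is the Frobenius norm if the threshold rule is used, and the nuclear norm
$\sum_j\sigma_j$ if the tail rule is used.} The spectral norm is $\|\cdot\|_2$.

\subsection{The algorithm}

For $n\ge1$ let $k(n)$ be the largest power of two that divides $n$, and put $k(0)=N$.
Given $\vartheta>0$, we set
\begin{equation}\label{schedule}
\vartheta_n=k(n)\,\vartheta .
\end{equation}
We start from $\wh\bfY_0=\bfA_0$ and $\bfY_0=\trunc_{\vartheta_0}(\wh\bfY_0)$. The step
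from $\bfY_{n-1}$ to $\bfY_n$ has two parts.
\begin{enumerate}
\item {\bf Propagation}: Compute, in factorized form,
\begin{equation}\label{prop}
\wh\bfY_n=\Phi_n(\bfY_{n-1})+\bfR_n ,
\end{equation}
where $\bfR_n$ is the error committed in evaluating $\Phi_n$.
\item {\bf Truncation}: Set $\bfY_n=\trunc_{\vartheta_n}(\wh\bfY_n)$.
\end{enumerate}
Only $\bfY_n$ is passed to the next step. If $\bfF$ increases ranks by at most a fixed
factor, as for $\bfF(\bfY)=\sum_j\bfB_j\bfY\bfC_j^\top$, then an explicit Runge--Kutta
step can be evaluated with $\bfR_n=0$ and with intermediate ranks bounded by a fixed
multiple of $\rank\bfY_{n-1}$. The rank bounds below then also bound the work and the
storage. The theorems themselves do not use such a structure.

\subsection{Error bound and rank bound}

We write
$$
\theta=\vartheta/h,\qquad \ell=2+\tfrac12\log_2N .
$$

\begin{theorem}[Error and ranks]\label{thm:main}
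Suppose that the following holds for $n=1,\dots,N$.
\begin{enumerate}
\item The map $\Phi_n$ has the form
$$
\Phi_n(\bfY)=\bfB_n\bfY\bfC_n^\top+h\Psi_n(\bfY),\qquad
\|\bfB_n\|_2\le1,\quad\|\bfC_n\|_2\le1,
$$
where $\Psi_n$ has Lipschitz constant $L$. Further, $\Phi_n$ has Lipschitz constant
$e^{\lambda h}$ with $0\le\lambda\le L$. (The choice $\lambda=L$ is always possible.)
\item There exist matrices $\bfZ_0,\dots,\bfZ_N$ of rank at most $r$, where $r\ge1$,
such that
$$
\|\bfA_0-\bfZ_0\|\le T\eps,\qquad
\|\Phi_n(\bfZ_{n-1})-\bfZ_n\|+\|\bfR_n\|\le h\eps .
$$
\end{enumerate}
Then, with $\Gamma=LTe^{\lambda T}$, we have for $n=0,\dots,N$
\begin{align}
\|\bfY_n-\bfA_n\|&\le Te^{\lambda T}\bigl(4\eps+\sqrt r\,\ell\,\theta\bigr),
\label{err}\\
\rank\bfY_n&\le 3\ell\,(1+\Gamma)^2\bigl(2\eps/\theta+\sqrt r\,\ell\bigr)^2 .
\label{rank}
\end{align}
\end{theorem}

Condition 1 holds with $\bfB_n=\bfI$, $\bfC_n=\bfI$ for the exact flow and for explicit
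Runge--Kutta methods when $\bfF$ is Lipschitz continuous. It also admits stiff equations
with $\bfF(t,\bfY)=\bfB\bfY+\bfY\bfC^\top+\bfG(t,\bfY)$, where $\bfB$ and $\bfC$
generate contraction semigroups. If $\bfG$ has Lipschitz constant $L_0$, then by
variation of constants the exact flow satisfies the condition with $\bfB_n=e^{h\bfB}$,
$\bfC_n=e^{h\bfC}$ and $L=L_0e^{hL_0}$, whatever the norms of $\bfB$ and $\bfC$.

The matrices $\bfZ_n$ of Condition 2 are used only in the analysis. The proof rests on
two properties of truncation. The first says that, relative to any matrix of rank $r$,
truncation acts on the error as a projection, up to a remainder whose size does not
depend on the rank of the truncated matrix. The second is a variant of the coarsening
estimates used in adaptive low-rank solvers; cf.~\cite{BD15}.

\begin{lemma}\label{lem:trunc}
Let $\bfX$ be a matrix and $\vartheta>0$.
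\begin{enumerate}
\item[(i)] For every $\bfZ$ of rank at most $r$ there is an orthogonal projection
$\bfPi$ with
$$
\trunc_\vartheta(\bfX)-\bfZ=\bfPi(\bfX-\bfZ)+\bfW,\qquad\|\bfW\|\le\sqrt r\,\vartheta.
$$
\item[(ii)] For every matrix $\bfM$,
$$
\rank\trunc_\vartheta(\bfX)\le\rank\bfM+\|\bfX-\bfM\|^2/\vartheta^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bfP$ be the orthogonal projection onto the span of the discarded left singular
vectors, so that $\trunc_\vartheta(\bfX)=\bfX-\bfP\bfX$. Let $\bfQ$ be the orthogonal
projection onto the range of $\bfP\bfZ$. Then $\rank\bfQ\le r$, and $\bfP-\bfQ$ is an
orthogonal projection with $(\bfP-\bfQ)\bfZ=0$. Hence
$$
\bfP\bfX=(\bfP-\bfQ)(\bfX-\bfZ)+\bfQ\bfP\bfX ,
$$
which gives the identity with $\bfPi=\bfI-\bfP+\bfQ$ and $\bfW=-\bfQ\bfP\bfX$. The
matrix $\bfW$ has rank at most $r$. For the threshold rule its spectral norm is at most
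$\vartheta$, so its Frobenius norm is at most $\sqrt r\,\vartheta$. For the tail rule
its Frobenius norm is at most $\vartheta$, so its nuclear norm is at most
$\sqrt r\,\vartheta$.

(ii) Let $\bfV=\bfX-\bfM$, $k=\rank\bfM$ and $K=\lfloor\|\bfV\|^2/\vartheta^2\rfloor$.
Weyl's inequality gives $\sigma_{k+j}(\bfX)\le\sigma_j(\bfV)$ for $j\ge1$. With the
Frobenius norm we have $\sigma_{K+1}(\bfV)^2\le\|\bfV\|^2/(K+1)\le\vartheta^2$. With the
nuclear norm we have
$$
\sum_{j>K}\sigma_j(\bfV)^2\le\sigma_{K+1}(\bfV)\,\|\bfV\|\le\frac{\|\bfV\|^2}{K+1}
\le\vartheta^2 .
$$
So the respective rule keeps at most $k+K$ terms.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We put $\kappa=\sqrt r$, $\bfE_n=\bfY_n-\bfZ_n$ and $\wh\bfE_n=\wh\bfY_n-\bfZ_n$. By
Lemma~\ref{lem:trunc}(i) there are orthogonal projections $\bfPi_n$ with
\begin{equation}\label{rec1}
\bfE_n=\bfPi_n\wh\bfE_n+\bfW_n,\qquad\|\bfW_n\|\le\kappa\,k(n)\,\vartheta .
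\end{equation}
They depend on the computed solution, but from now on they are fixed matrices.

(a) {\it Sums of tolerances.} For $i\ge1$ we have
$k(i)=1+\sum_{j\ge1,\,2^j|i}2^{j-1}$. Counting multiples of $2^j$ yields
\begin{equation}\label{sums}
\sum_{i=0}^Nk(i)\le N\ell,\qquad
\sum_{i=1}^{k-1}k(i)\le k\ell\quad\text{for }1\le k\le N .
\end{equation}

(b) {\it The error.} The two conditions give $\|\wh\bfE_0\|\le T\eps$ and
$\|\wh\bfE_n\|\le e^{\lambda h}\|\bfE_{n-1}\|+h\eps$. With \eqref{rec1}, \eqref{sums}
and $N\vartheta=T\theta$ we obtain
\begin{equation}\label{En}
\|\bfE_n\|\le Te^{\lambda T}(2\eps+\kappa\ell\theta).
\end{equation}
Likewise $\|\bfA_n-\bfZ_n\|\le2Te^{\lambda T}\eps$, and \eqref{err} follows.

(c) {\it The rank over one dyadic block.} By Condition 1 and \eqref{En},
\begin{equation}\label{rec2}
\wh\bfE_i=\bfB_i\bfE_{i-1}\bfC_i^\top+\bfG_i,\qquad
\|\bfG_i\|\le h\eps+h\Gamma(2\eps+\kappa\ell\theta),
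\end{equation}
where $\bfG_i=h\Psi_i(\bfY_{i-1})-h\Psi_i(\bfZ_{i-1})+\Phi_i(\bfZ_{i-1})-\bfZ_i+\bfR_i$.
Fix $n\ge1$ and put $k=k(n)$ and $n'=n-k$. Alternating between \eqref{rec2} and
\eqref{rec1} from $n$ down to $n'$, we find
$$
\wh\bfE_n=\wt\bfB\,\bfE_{n'}\wt\bfC^\top+\bfV,\qquad
\|\bfV\|\le\sum_{i=n'+1}^{n}\|\bfG_i\|+\sum_{i=n'+1}^{n-1}\|\bfW_i\| ,
$$
with $\wt\bfB=\bfB_n\bfPi_{n-1}\bfB_{n-1}\cdots\bfPi_{n'+1}\bfB_{n'+1}$ and
$\wt\bfC=\bfC_n\cdots\bfC_{n'+1}$. Here we used that all factors have spectral norm at
most one. Since $k$ divides $n'$, we have $k(n'+i)=k(i)$ for $0<i<k$. Therefore
\eqref{sums} gives
$$
\frac{\|\bfV\|}{\vartheta_n}\le
\frac\eps\theta+\Gamma\Bigl(\frac{2\eps}\theta+\kappa\ell\Bigr)+\kappa\ell
\le\omega:=(1+\Gamma)\Bigl(\frac{2\eps}\theta+\kappa\ell\Bigr).
$$
The old error $\bfE_{n'}$ may be much larger than $\vartheta_n$. We bound its
contribution by its rank: the matrix
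$\wh\bfY_n-\bfV=\bfZ_n+\wt\bfB(\bfY_{n'}-\bfZ_{n'})\wt\bfC^\top$ has rank at most
$\rank\bfY_{n'}+2r$. Lemma~\ref{lem:trunc}(ii) now yields
\begin{equation}\label{block}
\rank\bfY_n\le\rank\bfY_{n-k(n)}+2r+\omega^2 .
\end{equation}

(d) {\it Conclusion.} We have $\omega^2\ge4r$ and $\omega^2\ge4\eps^2/\theta^2$.
Lemma~\ref{lem:trunc}(ii) with $\bfM=\bfZ_0$ gives
$\rank\bfY_0\le r+\eps^2/\theta^2\le\frac12\omega^2$. Passing from $n$ to $n-k(n)$
deletes the last nonzero binary digit of $n$, so we reach $0$ after at most $1+\log_2N$
applications of \eqref{block}. Thus
$$
\rank\bfY_n\le\tfrac12\omega^2+\tfrac32\omega^2(1+\log_2N)\le3\ell\,\omega^2 ,
$$
which is \eqref{rank}.
\qed
\end{proof}

\begin{remark}\label{rem:mean}
Suppose that the numbers $\beta_n=(\|\Phi_n(\bfZ_{n-1})-\bfZ_n\|+\|\bfR_n\|)/h$ are only
known to have {\it mean} at most $\eps$. Then \eqref{err} remains true, with the same
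proof, and \eqref{rank} holds with $4\eps$ in place of $\eps$ for at least half of the
indices $n=1,\dots,N$. To see this, call $n$ bad if the mean of $\beta_i$ over some
interval of indices ending at $n$ exceeds $2\eps$. Choosing such intervals successively
from the right, we cover the bad indices by disjoint intervals of total length at most
$N/2$. If $n$ is not bad, then each block of length $k$ that occurs for $n$ in part (d)
lies in an interval of length less than $2k$ ending at $n$. The mean of $\beta_i$ over
the block is thus at most $4\eps$, and only this mean enters part (c).
\end{remark}

\subsection{Quasi-optimality}

The {\it best defect at rank $r$} is
$$
\eps_r=\inf\ \max\Bigl\{\frac{\|\bfA_0-\bfZ_0\|}T,\
\max_{1\le n\le N}\frac{\|\Phi_n(\bfZ_{n-1})-\bfZ_n\|}h\Bigr\},
$$
where the infimum is over all sequences of matrices of rank at most $r$. The output of
any rank-$r$ integrator is a competitor, and so is any sequence chosen with full
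knowledge of the solution. In particular, let $\Phi_n$ be the exact flow of a vector
field with Lipschitz constant $L_0$. If the dynamical low-rank approximation of rank $r$
has initial error $\delta$ and the normal component of $\bfF$ along it is at most
$\eps$, then Gronwall's inequality gives $\eps_r\le\max(\delta/T,e^{hL_0}\eps)$. So
$\eps_r$ is small whenever the usual assumption holds.

\begin{corollary}[Quasi-optimality for every tolerance]\label{cor:qo}
Assume Condition 1. Let $\vartheta>0$ be arbitrary and $\|\bfR_n\|\le\vartheta$. Let $r$
be the smallest positive integer with $\eps_r\le\sqrt r\,\ell\,\theta$. Then
$$
\|\bfY_n-\bfA_n\|\le7\,Te^{\lambda T}\sqrt r\,\ell\,\theta,\qquad
\rank\bfY_n\le48\,(1+\Gamma)^2\ell^3\,r .
$$
If $r\ge2$, then also $\|\bfY_n-\bfA_n\|\le10\,Te^{\lambda T}\eps_{r-1}$.
\end{corollary}

\begin{proof}
The number $r$ exists because $\eps_r=0$ at full rank. Theorem~\ref{thm:main} applies
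with every $\eps>\eps_r+\theta$, and $\eps_r+\theta\le\frac32\sqrt r\,\ell\,\theta$.
This gives the first two bounds. For $r\ge2$, minimality of $r$ implies
$\sqrt r\,\ell\,\theta\le\sqrt{2(r-1)}\,\ell\,\theta<\sqrt2\,\eps_{r-1}$.
\qed
\end{proof}

We next compare with the best approximations of the exact solution at each single time.

\begin{theorem}[Comparison with best approximations]\label{thm:best}
Assume Condition 1 with $\bfB_n=\bfI$, $\bfC_n=\bfI$, and let
$\|\Phi_n(\bfA(t_{n-1}))-\bfA(t_n)\|\le c_0h^{p+1}$ and $\|\bfR_n\|\le\vartheta$. Let
$r\ge1$ and $0<\delta\le\frac12$ be such that every $\bfA(t)$, $0\le t\le T$, is within
distance $\delta$ of a matrix of rank at most $r$. Consider either of the following
cases.
\begin{enumerate}
\item[(a)] $\bfA\in C^{q+1}[0,T]$ for some $q\ge1$. Put $\eta=\delta^{q/(q+1)}+h^p$.
\item[(b)] $\bfA$ is analytic and bounded at distance less than $a$ from $[0,T]$ in the
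complex plane. Put $q=\lceil\log_2(1/\delta)\rceil$ and $\eta=q^3\delta+h^p$.
\end{enumerate}
Then the integrator with $\vartheta=h\eta/(\ell\sqrt{(q+1)r})$ satisfies
$$
\|\bfY_n-\bfA(t_n)\|\le C\eta,\qquad\rank\bfY_n\le C\,(q+1)\,\ell^3\,r .
$$
The constant $C$ depends only on $T$, $L$, $c_0$, and in case (a) on $q$ and a bound for
$\bfA^{(q+1)}$, in case (b) on $a$ and the bound for $\bfA$.
\end{theorem}

\begin{proof}
Divide $[0,T]$ into equal intervals of length $\tau$. On each of them let $\bfZ(t)$ be
the polynomial of degree at most $q$ that interpolates best rank-$r$ approximations of
$\bfA(t)$ at the $q+1$ Chebyshev extremal points. These include the end points, so we
can take $\bfZ$ continuous on $[0,T]$. Moreover, $\rank\bfZ(t)\le(q+1)r$.

Fix one interval. Let $\bfP(t)$ be the Taylor polynomial of $\bfA$ of degree $q$ at its
midpoint, and let $\gamma$ and $\gamma'$ be the maxima of $\|\bfA-\bfP\|$ and
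$\|\dot\bfA-\dot\bfP\|$ on it. The polynomial $\bfZ-\bfP$ has norm at most
$\delta+\gamma$ at the nodes. With the Lebesgue constant $\Lambda_q=O(q)$ and Markov's
inequality, applied to linear functionals of $\bfZ-\bfP$, we obtain for
$\bfU=\bfZ-\bfA$
$$
\|\bfU\|\le\gamma+\Lambda_q(\delta+\gamma),\qquad
\|\dot\bfU\|\le\gamma'+2q^2\Lambda_q(\delta+\gamma)/\tau .
$$
In case (a) we take $\tau=T/\lceil\delta^{-1/(q+1)}\rceil$. Then $\gamma=O(\tau^{q+1})$
and $\gamma'=O(\tau^q)$, and both bounds are $O(\delta^{q/(q+1)})$. In case (b) we take
$\tau=T/\lceil T/a\rceil$. Cauchy's estimates give $\gamma=O(2^{-q})$ and
$\gamma'=O(q2^{-q})$, and both bounds are $O(q^3\delta)$.

For $\bfZ_n=\bfZ(t_n)$ we now have
\begin{align*}
\Phi_n(\bfZ_{n-1})-\bfZ_n={}&\Phi_n(\bfA(t_{n-1}))-\bfA(t_n)
-\int_{t_{n-1}}^{t_n}\dot\bfU(t)\,dt\\
&+h\Psi_n(\bfZ_{n-1})-h\Psi_n(\bfA(t_{n-1})),
\end{align*}
whose norm is $O(h\eta)$. Since $\vartheta\le h\eta$, Condition 2 holds at rank $(q+1)r$
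with $\eps=O(\eta)$. Theorem~\ref{thm:main} and the standard bound
$\|\bfA_n-\bfA(t_n)\|\le c_0Te^{LT}h^p$ complete the proof.
\qed
\end{proof}

For example, if an analytic solution has best approximation errors $O(r^{-\alpha})$,
then with $h^p\sim\eta$ the accuracy $\eta$ is reached with ranks of the optimal order
$\eta^{-1/\alpha}$, up to a power of $|\log\eta|$.

\subsection{Propagation by a Galerkin step}

The K-, L- and S-steps of \cite{CKL22} may serve as the propagation \eqref{prop}, with
the exact flow as $\Phi_n$. Their local error is then $\bfR_n$, and its smallness does
depend on the normal component. This dependence disappears if, as in \cite{AC25}, the
bases are also enriched with the column and row spaces of
$\bfF(t_{n-1},\bfY_{n-1})$. For bounded $\bfF$ that is Lipschitz continuous in both
arguments, the Galerkin solution and the exact flow are then both equal to
$\bfY_{n-1}+h\bfF(t_{n-1},\bfY_{n-1})+O(h^2)$, so that $\bfR_n=O(h^2)$.

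The results on norm, energy and gradient flows in \cite[Section~3]{CKL22} use only that
the Galerkin space contains $\bfY_{n-1}$. With the tail rule they thus hold with
$\vartheta_n$ in place of $\vartheta$. By \eqref{sums}, this enlarges the sum of the
tolerances by at most the factor $\ell$.

\section{Lower bounds for the ranks}

In this section $\|\cdot\|$ is the Frobenius norm. The obstructions already appear for
$\dot\bfA=\bfF(t)$ with $\bfA(0)=0$ and piecewise constant $\bfF$. Here
$\Phi_n(\bfY)=\bfY+\bfDelta_n$ with arbitrary increments $\bfDelta_n$, and we have
$L=0$, $\bfR_n=0$ and $\bfA_n=\bfA(t_n)$. We write $e_j$ for the coordinate vectors.

\subsection{Constant tolerances}

Let $N$ be a multiple of three, and let
$$
\bfA_{3j-2}=\vartheta\,e_je_j^\top,\qquad\bfA_{3j-1}=2\vartheta\,e_je_j^\top,\qquad
\bfA_{3j}=0\qquad(j=1,\dots,N/3).
$$
With the constant tolerance $\vartheta$, both rules discard the two increments
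$\vartheta e_je_j^\top$ and keep the increment $-2\vartheta e_je_j^\top$. Hence
$\bfY_N=-2\vartheta\sum_je_je_j^\top$ has rank $N/3$, although the solution never has
rank above one. With the tolerances \eqref{schedule}, Theorem~\ref{thm:main} bounds the
rank by $3\ell^3$.

\subsection{Rank-one perturbations of graded matrices}

The next lemma shows that a single rank-one matrix can reverse any chosen set of
well-separated singular directions, while producing prescribed singular values. A
truncation rule then cannot tell whether damping such a direction decreases the error or
increases it. The weights $w_k$ in the proof are those of L\"owner's classical formula;
see \cite{GE94}.

\begin{lemma}\label{lem:mirror}
Let $\rho\le1/100$ and let $y_1,\dots,y_K>0$ satisfy $y_{k+1}\le\rho y_k$. For all
$\tau_k\in[2y_k,4y_k]$ and all signs $\chi_k=\pm1$ there is a rank-one matrix $\bfZ$
such that $\diag(\tau_k)+\bfZ$ has a singular value decomposition
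$\sum_ky_ku_kv_k^\top$ with
$$
\|u_kv_k^\top-\chi_ke_ke_k^\top\|\le8\sqrt\rho\qquad(k=1,\dots,K).
$$
\end{lemma}

\begin{proof}
Put $s_k=\prod_{j<k}\chi_j$, $a_k=s_k\tau_k$ and $b_k=s_k\chi_ky_k$. These $2K$ numbers
$a_k,b_k$ are distinct, and we expand
$$
f(x)=\prod_j\frac{b_j-x}{a_j-x}=1+\sum_k\frac{w_k}{a_k-x},\qquad
w_k=(b_k-a_k)\prod_{j\ne k}\frac{b_j-a_k}{a_j-a_k}.
$$
In the formula for $w_k$, the factor $b_k-a_k$ has sign $-s_k$, a factor with $j<k$ has
sign $\chi_j$, and a factor with $j>k$ is positive. So all $w_k$ are negative, and we
define the vector $z$ by $z_k=\sqrt{-w_k}$. The symmetric matrix
$\bfM=\diag(a_k)-zz^\top$ satisfies $\det(\bfM-x\bfI)=f(x)\prod_j(a_j-x)$. Its
eigenvalues are therefore $b_1,\dots,b_K$.

An eigenvector for $b_i$ has the entries $z_k/(a_k-b_i)$ and the squared length
$-f'(b_i)$. Let $v_i$ be its normalization. Inserting the product formulas for $w_i$ and
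$f'(b_i)$ gives
$$
(e_i^\top v_i)^2=\prod_{j\ne i}\frac{(b_j-a_i)(a_j-b_i)}{(a_j-a_i)(b_j-b_i)}
=\prod_{j\ne i}(1-c_{ij}),\quad
c_{ij}=\frac{(a_i-b_i)(a_j-b_j)}{(a_j-a_i)(b_j-b_i)} .
$$
We have $c_{ij}=c_{ji}$, and for $i<j$
$$
|c_{ij}|\le\frac{25\,y_iy_j}{(2-4\rho)(1-\rho)\,y_i^2}\le13\,\rho^{\,j-i}.
$$
Hence $1-(e_i^\top v_i)^2\le\sum_{j\ne i}|c_{ij}|\le27\rho$, and so
$\|v_iv_i^\top-e_ie_i^\top\|^2\le54\rho$.

Finally, let $\bfS=\diag(s_k)$, $\bfZ=-\bfS zz^\top$ and $u_i=\sign(b_i)\bfS v_i$. Then
$\diag(\tau_k)+\bfZ=\bfS\bfM=\sum_iy_iu_iv_i^\top$, and
$u_iv_i^\top-\chi_ie_ie_i^\top=\sign(b_i)\bfS(v_iv_i^\top-e_ie_i^\top)$.
\qed
\end{proof}

\subsection{A barrier for singular value filters}

By a {\it filter method} we mean a scheme that starts from $\bfY_0=0$, computes a
singular value decomposition of $\wh\bfY_n=\bfY_{n-1}+\bfDelta_n$ and damps its terms:
$$
\wh\bfY_n=\sum_k\sigma_ku_kv_k^\top,\qquad
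\bfY_n=\sum_k\varphi_{n,k}\,\sigma_ku_kv_k^\top,\qquad0\le\varphi_{n,k}\le1 .
$$
The factors $\varphi_{n,k}$ may depend in any way on $n$, $k$ and the singular values of
$\wh\bfY_1,\dots,\wh\bfY_n$, and on the parameters $N,r,R,\eta$ below. This includes
truncation to a fixed rank, both rules of Section~2 with any schedule of tolerances, and
soft thresholding. It does not include methods that carry additional data from step to
step, such as linear sketches.

\begin{theorem}[Rank barrier]\label{thm:barrier}
Let $r\ge3$, $R\ge1$ and $\eta>0$, and let $N$ be such that
$$
g:=N^{(r-2)/(2R+r-2)}\ge10 .
$$
For every filter method there exist increments $\bfDelta_n\in\R^{(R+2)\times(R+2)}$ and
matrices $\bfZ_0=0,\bfZ_1,\dots,\bfZ_N$ of rank at most $r$ with total defect
$$
\sum_{n=1}^N\|\bfZ_{n-1}+\bfDelta_n-\bfZ_n\|\le\eta ,
$$
such that $\rank\bfY_n>R$ for more than half of the indices $n=1,\dots,N$, or else
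$$
\max_n\|\bfY_n-\bfA_n\|\ge\frac{g}{16(R+1)}\,\eta .
$$
\end{theorem}

\begin{proof}
Put $K=R+1$, $s=r-2$, $\rho=g^{-2}$ and
$$
y_k=\frac{\eta}{6\sqrt K}\,\rho^{(k-1)/s}\qquad(k=1,\dots,K).
$$
Rows and columns are numbered $0,\dots,K$. We shall arrange that every $\wh\bfY_n$ has
the singular values $y_1,\dots,y_K,0$. The amounts
$d_{n,k}=(1-\varphi_{n,k})y_k\in[0,y_k]$ that the method removes are then determined in
advance. Let $d_n=\max_kd_{n,k}$ and $H_n=d_1+\dots+d_n$.

(a) {\it Construction.} We construct $\bfZ_n$ together with diagonal matrices
\begin{equation}\label{band}
\wh\bfE_n=\diag(-H_{n-1},\tau_1,\dots,\tau_K),\qquad\tau_k\in[2y_k,4y_k],
\end{equation}
where the $\tau_k$ depend on $n$, starting from $\tau_k=3y_k$ for $n=1$. Given
$\wh\bfE_n$, choose $j$ with $d_{n,j}=d_n$. Split $\{1,\dots,K\}\setminus\{j\}$ into its
residue classes modulo $s$. Within a class, successive $y_k$ have ratio at most $\rho$.
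Put $\chi_k=1$ if $\tau_k\ge3y_k$ and $\chi_k=-1$ otherwise. Let $\bfZ_n$ be the direct
sum of the entry $y_j+H_{n-1}$ in position $(0,0)$, the entry $-\tau_j$ in position
$(j,j)$, and, on each nonempty class, the matrix of Lemma~\ref{lem:mirror}. Then
$\rank\bfZ_n\le s+2=r$.

We define $\bfDelta_n=\wh\bfE_n+\bfZ_n-\bfY_{n-1}$, so that
$$
\wh\bfY_n=\wh\bfE_n+\bfZ_n=y_j\,e_0e_0^\top+\sum_{k\ne j}y_ku_kv_k^\top .
$$
This matrix has the required singular values. As they are distinct, the method removes
$$
\bfD_n=\wh\bfY_n-\bfY_n=d_n\,e_0e_0^\top+\sum_{k\ne j}d_{n,k}\,u_kv_k^\top .
$$
Let $\wt\bfD_n$ be the same sum with $\chi_ke_ke_k^\top$ in place of $u_kv_k^\top$, and
put $\wh\bfE_{n+1}=\wh\bfE_n-\wt\bfD_n$. By the choice of the signs and since
$d_{n,k}\le y_k$, this matrix is again of the form \eqref{band}.

(b) {\it Defect and error.} The first defect is $\bfDelta_1-\bfZ_1=\wh\bfE_1$, of norm
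at most $3\sqrt Ky_1=\eta/2$. The later ones are
$$
\bfZ_n+\bfDelta_{n+1}-\bfZ_{n+1}=\wh\bfE_{n+1}-(\bfY_n-\bfZ_n)=\bfD_n-\wt\bfD_n ,
$$
of norm at most $8Kd_n/g$ by Lemma~\ref{lem:mirror}. So the norms of the first $n$
defects sum to at most $\eta$ as long as $H_{n-1}\le H_*:=g\eta/(16K)$. On the other
hand, $\bfA_n-\bfY_n=\bfD_1+\dots+\bfD_n$ has the entry $H_n$ in position $(0,0)$.

(c) {\it Conclusion.} If $H_n\ge H_*$ for some $n\le N$, we stop the construction at the
first such $n$ and continue with $\bfDelta_i=0$, $\bfZ_i=\bfZ_n$ for $i>n$. This gives
the second alternative. Otherwise $H_N<H_*$. Whenever $\rank\bfY_n\le R$, one of
$\varphi_{n,1},\dots,\varphi_{n,K}$ vanishes, and so $d_n\ge y_K$. Since
$N\rho^{R/s}=g$, having $N/2$ or more such steps would give
$H_N\ge g\eta/(12\sqrt K)>H_*$. Hence the first alternative holds.
\qed
\end{proof}

At every fixed working rank $R$, perturbations of a rank-three solution can thus be
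amplified by a positive power of $N$. Suppose now that a filter method has error at most
$C\eta$, with $C\ge1$, and rank at most $R$ in at least half of the steps, whenever the
total defect at rank $r$ is at most $\eta$. Theorem~\ref{thm:barrier} forces
$g\le16\,C(R+1)$. For fixed $r\ge3$ and $C$ this means
$$
R\ge\Bigl(\frac{r-2}2-o(1)\Bigr)\frac{\log N}{\log\log N}\qquad(N\to\infty).
$$
By Remark~\ref{rem:mean}, the threshold rule with the tolerances \eqref{schedule} and
$\vartheta=\eta/(N\ell\sqrt r)$ has this property with $C=5$ and $R=O(r\log^3N)$.

\section{A rank-adaptive tree tensor network integrator with dyadic tolerances}

We turn to equations $\dot A=F(t,A)$ for tensors $A(t)\in\R^{m_1\times\dots\times m_d}$,
with the Frobenius norm $\|\cdot\|$. For $\mu\subset\{1,\dots,d\}$ let $\Mat_\mu(Y)$ be
the matricization whose rows are indexed by the modes in $\mu$. A tree format is given
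by a family $\calT$ of $M$ nonempty proper subsets of $\{1,\dots,d\}$, any two of which
are nested or disjoint. Thus $M\le2d-2$. We put
$$
\rank Y=\max_{\mu\in\calT}\,\rank\Mat_\mu(Y).
$$
The singletons give the Tucker format of \cite{CKL22}, the sets $\{1,\dots,j\}$ give
tensor trains, and general families give the tree tensor networks of \cite{CLS23}.

\subsection{The algorithm}

We define $\trunc_\vartheta(X)$ by $M$ substeps, one for each $\nu\in\calT$, in any
order. The substep for $\nu$ applies the {\it threshold rule} to the $\nu$-matricization
of the current tensor. This is the usual sequential truncation, which is carried out on
the factors of the network after orthogonalizing them towards the edge $\nu$.

With the tolerances \eqref{schedule} and $Y_0=\trunc_{\vartheta_0}(A_0)$, a time step is
$$
\wh Y_n=\Phi_n(Y_{n-1})+R_n,\qquad Y_n=\trunc_{\vartheta_n}(\wh Y_n).
$$

\subsection{Error bound and rank bound}

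Truncation at one edge perturbs the matricizations at all other edges. The tree
structure lets us regard each of these perturbations as one-sided.

\begin{lemma}\label{lem:tree}
Let $X$ be a tensor, $\vartheta>0$ and $\mu\in\calT$.
\begin{enumerate}
\item[(i)] For every $Z$ of rank at most $r$ there are matrices $\bfPi,\bfPi'$ of
spectral norm at most one with
$$
\Mat_\mu(\trunc_\vartheta(X)-Z)=\bfPi\,\Mat_\mu(X-Z)\,\bfPi'+\bfW,\qquad
\|\bfW\|\le M\sqrt r\,\vartheta .
$$
\item[(ii)] For every matrix $\bfM$,
$$
\rank\Mat_\mu(\trunc_\vartheta(X))\le\rank\bfM+\|\Mat_\mu(X)-\bfM\|^2/\vartheta^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\in\calT$ let $\nu'=\nu$ if $\nu\subseteq\mu$ or $\nu\cap\mu=\emptyset$. In the
remaining case $\mu\subsetneq\nu$, let $\nu'$ be the complement of $\nu$. Then $\nu'$
lies in $\mu$ or in the complement of $\mu$. An orthogonal projection acting on the
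modes in $\nu'$ therefore multiplies $\Mat_\mu$ by an orthogonal projection, from the
left or from the right.

(i) The threshold rule commutes with transposition, so the substep for $\nu$ is the
truncation of $\Mat_{\nu'}$. By Lemma~\ref{lem:trunc}(i), it applies an orthogonal
projection on the modes in $\nu'$ to the difference between the current tensor and $Z$,
and adds a tensor of norm at most $\sqrt r\,\vartheta$. Composing the $M$ substeps gives
the claim.

(ii) The substep for $\nu$ applies an orthogonal projection on the modes in $\nu'$ to
the current tensor itself. Hence no substep increases a singular value of $\Mat_\mu$.
The rank of $\Mat_\mu$ after the substep for $\mu$, and thus at the end, is at most the
number of singular values of $\Mat_\mu(X)$ that exceed $\vartheta$. Now use
Lemma~\ref{lem:trunc}(ii).
\qed
\end{proof}

\begin{theorem}[Error and ranks for tree tensor networks]\label{thm:tree}
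Let $\Phi_n$ have Lipschitz constant $e^{\lambda h}$ with $0\le\lambda\le L$, and
suppose that for each $\mu\in\calT$
$$
\Mat_\mu(\Phi_n(Y))=\bfB_{n,\mu}\,\Mat_\mu(Y)\,\bfC_{n,\mu}^\top+h\Psi_{n,\mu}(Y),
$$
where $\|\bfB_{n,\mu}\|_2\le1$, $\|\bfC_{n,\mu}\|_2\le1$ and $\Psi_{n,\mu}$ has
Lipschitz constant $L$. Let Condition~2 of Theorem~\ref{thm:main} hold with tensors
$Z_n$ of rank at most $r$. Then, with $A_n=\Phi_n(A_{n-1})$,
\begin{align*}
\|Y_n-A_n\|&\le Te^{\lambda T}\bigl(4\eps+M\sqrt r\,\ell\,\theta\bigr),\\
\rank Y_n&\le3\ell\,(1+\Gamma)^2\bigl(2\eps/\theta+M\sqrt r\,\ell\bigr)^2 .
\end{align*}
\end{theorem}

\begin{proof}
Fix $\mu\in\calT$ and apply the proof of Theorem~\ref{thm:main} to the
$\mu$-matricizations, with $\kappa=M\sqrt r$ and with Lemma~\ref{lem:tree} in place of
Lemma~\ref{lem:trunc}. Relation \eqref{rec1} becomes
$\bfE_n=\bfPi_n\wh\bfE_n\bfPi_n'+\bfW_n$. The only property of $\bfPi_n$ that was used
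is $\|\bfPi_n\|_2\le1$, and in part (c) the additional factors $\bfPi_i'$ are absorbed
into $\wt\bfC^\top$. This gives the error bound, and the rank bound for $\Mat_\mu(Y_n)$.
The latter is the same for every $\mu$.
\qed
\end{proof}

The proofs of Corollary~\ref{cor:qo} and Theorem~\ref{thm:best} now apply with
$M\sqrt r$ in place of $\sqrt r$. If $\|R_n\|\le\vartheta$ and the smallest positive
integer $r$ with $\eps_r\le M\sqrt r\,\ell\,\theta$ is at least two, we obtain
\begin{equation}\label{tree-qo}
\|Y_n-A_n\|\le10\,Te^{\lambda T}\eps_{r-1},\qquad
\rank Y_n\le48\,(1+\Gamma)^2M^2\ell^3\,r .
\end{equation}
In Theorem~\ref{thm:best}, the tolerance is divided by $M$ and the rank bound is
multiplied by $M^2$. The error bound is unchanged.

The splitting of $\Phi_n$ may differ from edge to edge, which matters for many-body
problems. Consider a Schr\"odinger equation $\iu\dot A=H[A]$ for a chain of $d$ sites,
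with arbitrary on-site terms and nearest-neighbour interactions of norm at most $J$. We
use tensor trains and let $\Phi_n$ be the exact flow, evaluated to the accuracy
$\vartheta$. The flow is unitary, so $\lambda=0$. Removing the one interaction that
crosses a given cut leaves a product of two unitary flows, which differs from $\Phi_n$
by at most $hJ$ in operator norm. Hence $L=J$, and \eqref{tree-qo} becomes
$$
\|Y_n-A(t_n)\|\le10\,T\eps_{r-1},\qquad\rank Y_n\le48\,(1+JT)^2d^2\ell^3\,r .
$$
No factor in these bounds grows exponentially with the length of the chain or with time.

\end{document}
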